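\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\spn}{\mathrm{sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\he}{\mathfrak{h}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cum}{cum}

\title{Solving Systems of Random Equations Exactly,\\
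up to a Universal Algorithmic Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of solving $n$ random polynomial equations on the unit
sphere of $\R^d$ when $n/d\to\alpha$. For Gaussian equations, Montanari and Subag
identified a threshold $\alpha_{\alg}$ below which a first-order method makes the
mean squared residual arbitrarily small, and above which no Lipschitz algorithm does.

We strengthen their positive result in two directions. First, for every
$\alpha<\alpha_{\alg}$ the system can be solved exactly: in polynomial time we
compute a point from which Newton's method converges quadratically to a true zero.
Second, the equations need not be Gaussian. The same threshold is reached for
independent sub-Gaussian coefficients, where our algorithm runs in linear time,
and for averages of $m$ polynomial ridge functions, where $m\to\infty$
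arbitrarily slowly. Universality for ridge averages had been observed numerically
and posed as an open problem. In both models we also show that the Gaussian
threshold energy is optimal among linear-span methods with a bounded number of steps.
\end{abstract}

\tableofcontents

\section{Introduction}

Given random polynomials $F_1,\dots,F_n$ in $d$ real variables, we want to compute
a common zero on the unit sphere $\Sp$. With $F=(F_1,\dots,F_n)$, this amounts to
driving the energy
\[
H(x)=\tfrac12\|F(x)\|^2
\]
to zero. We work in the regime $n,d\to\infty$, $n/d\to\alpha\in(0,\infty)$, in which
the energy of a typical point is of order $n$. A \emph{near-solution} is a unit
vector with $H(x)\le\eps n$ for a small constant $\eps$. Such a vector need not
satisfy any of the equations, and its existence does not by itself imply that the
system is solvable.

For rotationally invariant Gaussian equations, Montanari and Subag \cite{MS23}
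find near-solutions efficiently up to an explicit threshold $\alpha_{\alg}$. Two
questions remain. Can the equations actually be solved in this range? And does the
threshold depend on the equations being Gaussian?

To formulate them, fix $p\ge1$ and real numbers $\phi_0,\dots,\phi_p$ with
$\phi_0\phi_p\ne0$. Let
\begin{equation}\label{eq:F}
F(x)=\sum_{\ell=0}^p\phi_\ell\,T^{(\ell)}[x,\dots,x],\qquad
\xi(t)=\sum_{\ell=0}^p\phi_\ell^2\,t^\ell ,
\end{equation}
where $T^{(\ell)}:(\R^d)^\ell\to\R^n$ is a random symmetric $\ell$-linear map. We
consider two distributions. Both satisfy $\E[F_i(x)F_i(y)]=\xi(\langle x,y\rangle)$.

\paragraph{Independent coefficients (IC).} Here
\[
T^{(\ell)}_i[x,\dots,x]=\sum_{j_1,\dots,j_\ell\le d}G^{(\ell)}_{i,j_1\dots j_\ell}\,
x_{j_1}\cdots x_{j_\ell},
\]
and the coefficients are independent, with mean zero, variance one and sub-Gaussian
norm at most a constant $K_0$. Standard normal coefficients give the Gaussian
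equations (GE) model of \cite{MS23}. Random signs are another example.

\paragraph{Average of ridges (AoR).} Let $a_{ik}\sim\mathsf N(0,I_d)$, $i\le n$,
$k\le m$, be independent, and let $\he_\ell$ be the orthonormal Hermite polynomials.
Set $T^{(0)}_i=1$ and, for every $\ell\ge1$,
\begin{equation}\label{eq:AoR}
T^{(\ell)}_i[x,\dots,x]=\frac1{\sqrt m}\sum_{k=1}^m
\|x\|^\ell\,\he_\ell\big(\langle a_{ik},x\rangle/\|x\|\big).
\end{equation}
With $\phi=\sum_\ell\phi_\ell\he_\ell$, this gives on the sphere\footnote{This is the
model of \cite{MS23}, with the extension off the sphere given in their Appendix A.1.
They write the constant term inside the sum. It must be placed outside for the
covariance to equal $\xi$.}
\[
F_i(x)=\phi_0+\frac1{\sqrt m}\sum_{k=1}^m\big(\phi(\langle a_{ik},x\rangle)-\phi_0\big).
\]
Throughout, we assume that $m=m(d)\to\infty$, \emph{at an arbitrary rate}.

\subsection{Summary of contributions}

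\begin{itemize}
\item \emph{Exact solutions in the whole algorithmic phase} (Theorem \ref{thm:exact}).
In both models, for every $\alpha<\alpha_{\alg}(\xi)$, a polynomial-time algorithm
returns an approximate zero in Smale's sense. In the IC model it makes a bounded
number of first-order queries, as does the near-solution algorithm of \cite{MS23}.
The conclusion is new already for Gaussian equations.
\item \emph{Universality of the threshold energy} (Theorem \ref{thm:univ}). The
energy $u_{\alg}(\alpha,\xi)$ of \cite{MS23} is achieved in both models, and no
linear-span method with a bounded number of steps improves on it. For polynomial
$\phi$, this answers the part of the universality problem in \cite[Section 9]{MS23}
that concerns the achievable energy. The Gaussian approximation quoted there
requires $m\gg d^{5p-1/2}$.
\item \emph{Satisfiability} (Corollary \ref{cor:sat}). For replica symmetric $\xi$, we
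obtain the sharp threshold for the existence of exact solutions in the GE model.
\end{itemize}
We use the Gaussian theorems of \cite{MS23,MS26} as inputs. They are stated in
Section \ref{sec:inputs}.

\subsection{Organization of the paper}

Section \ref{sec:related} discusses earlier work, and Sections \ref{sec:res1} and
\ref{sec:res2} state the results. Universality is proved in Section \ref{sec:span}.
Exact solutions are constructed in Section \ref{sec:IC} for the IC model and in
Section \ref{sec:AoR} for the AoR model, which is considerably harder. Section
\ref{sec:concl} lists open problems. Appendix \ref{sec:app} proves three Gaussian
estimates.

\subsection{Definitions and notations}

We write `whp' for `with probability tending to one'. The Euclidean norm is
$\|\cdot\|$, and $\Ball^N(r)$ is the centered ball of radius $r$ in $\R^N$. The
Jacobian of $F$ is $DF$. For $n<d$ and $x\in\Sp$, $\sigma(x)$ is the smallest of the
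$n$ singular values of $DF(x)(I-xx^{\sT})$. The constants $c,C>0$ do not depend on
$n,d,m$ and may change from line to line. Real arithmetic operations, square roots
and Gaussian samples have unit cost.

\section{Further related work}\label{sec:related}

\paragraph{Algorithmic thresholds.} The algorithm of \cite{MS23} combines approximate
message passing with Subag's Hessian descent \cite{Sub21}. Its optimality among
Lipschitz algorithms was recently proved in \cite{MS26}. The rigorous threshold
results of both papers concern the leading order of the energy in the GE model. For
$m=1$ the AoR model is a spherical perceptron. Algorithmic thresholds for
perceptrons are described by stochastic control problems \cite{MZ24,HSS26}.

\paragraph{Smale's 17th problem over the reals.} The closest result on exact
solutions is \cite{MS24}. For \emph{homogeneous} Gaussian systems of bounded degree
with $N$ coefficients, it finds an approximate zero of $d-O(\sqrt{d\log d})$
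equations in time $O(Nd^{9/2})$. Growing degrees are also covered. Homogeneity
ensures that projecting back to the sphere does not increase the energy. This fails
for the systems \eqref{eq:F}, whose threshold can be far below one.

\paragraph{Universality.} Expanding iterates over trees and counting indices is a
standard route to universality for message passing on matrices. It goes back to
\cite{BLM15}; see also \cite{WZF24,GJKP26}. We adapt it to tensors with dependent
entries. Ho \cite{Ho25} extended Hessian descent for a single spin glass Hamiltonian
to independent coefficients that satisfy a log-Sobolev inequality. The condition
$m\gg d^{5p-1/2}$ comes from the central limit theorem of \cite{EMS21}, which
approximates the entire random function.

\paragraph{Rounding and convex geometry.} Keeping fresh variables in reserve to
correct an almost-solution is an idea from the binary perceptron \cite{KR98,DS19}.
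The estimate \eqref{eq:quotient} is a variant of the quotient property of Gaussian
matrices \cite{Woj10}. Our use of convex bodies of Gaussian measure $e^{-o(d)}$
follows discrepancy theory \cite{Rot17}. The final iteration in Section
\ref{sec:AoR} is that of Graves \cite{Gra50}.

\section{Main results (I): Exact solutions}\label{sec:res1}

We first recall the threshold of \cite[Section 4.1]{MS23}. Let $q_*$ minimize
$\xi(q)\xi'(q)/q$ over $[0,1]$, the ratio being extended to $q=0$ by its limit.
Define $u_{\alg}(\alpha,\xi)=u(1)$, where
\[
u(q_*)=\frac12\Big(\sqrt{\xi(q_*)}-\sqrt{q_*\xi'(q_*)/\alpha}\Big)_+^2,\qquad
u'(q)=\sup_{s>0}\Big\{\frac{\xi'(q)}{2(1+s\xi'(q))}-\frac1{2\alpha s}
-s\,\xi''(q)u(q)\Big\},
\]
with $u_{\alg}=0$ if $u(q_*)=0$. Set
$\alpha_{\alg}(\xi)=\sup\{\alpha:u_{\alg}(\alpha,\xi)=0\}$. As shown there,
$u_{\alg}$ vanishes for all $\alpha\le\alpha_{\alg}$. Also $\alpha_{\alg}\le1$: for
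$\alpha>1$ the initial value is positive, and so is the drift at $u=0$ when $q>0$.

A zero of a polynomial system generally cannot be produced by finitely many
arithmetic operations. We therefore use Smale's notion of solving a system, in the
form given in \cite{MS24}.

\begin{definition}\label{def:zero}
If $\sigma(x)>0$, the Newton step at $x\in\Sp$ is $x\mapsto(x+v)/\|x+v\|$, where $v$
is the shortest vector with $v\perp x$ and $DF(x)v=-F(x)$. A point $x^0\in\Sp$ is an
\emph{approximate zero} if its Newton iterates $x^t$ are defined and there is
$z\in\Sp$ with $F(z)=0$ and
\[
\|x^t-z\|\le2^{1-2^t}\|x^0-z\|\qquad\text{for all }t\ge0.
\]
\end{definition}

\begin{theorem}\label{thm:exact}
Let $0<\alpha<\alpha_{\alg}(\xi)$. In each of the IC and AoR models there is a
randomized algorithm that returns an approximate zero whp. In particular, whp $F$
has a zero on $\Sp$.

In the IC model the algorithm makes $O(1)$ evaluations of $F(x)$ and $DF(x)^{\sT}h$,
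and runs in time $O(nd^p)$, which is linear in the size of the input. In the AoR
model it runs in time polynomial in $d$ and $m$.
\end{theorem}

By \cite{MS26}, Lipschitz algorithms do not find even near-solutions of the GE model
for $\alpha_{\alg}<\alpha\le1$. Asking for exact solutions thus costs nothing in the
range of $\alpha$.

\begin{corollary}\label{cor:sat}
Consider the GE model with $\xi(1)\xi'(1)\ge\xi'(1)^2+\xi(1)\xi''(1)$. Whp, $F$ has a
zero on $\Sp$ if $\alpha<\xi'(1)/\xi(1)$, and has none if $\alpha>\xi'(1)/\xi(1)$.
\end{corollary}
\begin{proof}
Here $q_*=1$, so $\alpha_{\alg}=\xi'(1)/\xi(1)$ and the first claim is Theorem
\ref{thm:exact}. The second holds for every $\xi$ by \cite[Proposition 3.2]{MS23}.
\end{proof}

The same threshold was known for near-solutions \cite[Corollary 4.2]{MS23}. As an
example, take $\xi(t)=1+t+\tau t^3$ with $0<\tau\le1/12$. Exact solutions exist up to
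$\alpha=(1+3\tau)/(2+\tau)>1/2$, whereas the second moment bound of
\cite[Proposition 3.1]{MS23} is at most $3\tau$.

\begin{remark}
No fixed $m$ works for all $\phi$. If $\phi=\phi_0+\he_2$ with $\phi_0>\sqrt{m/2}$,
then every $F_i$ is strictly positive on the sphere, although $\alpha_{\alg}(\xi)>0$.
\end{remark}

\section{Main results (II): Universality of the threshold energy}\label{sec:res2}

\subsection{Achievable energy and its optimality}

\begin{definition}
A \emph{span method} is specified by an integer $k$ independent of $d$. It keeps one
list of vectors in $\R^d$ and one in $\R^n$. Initially it has the vectors
$g^1/\sqrt d,\dots,g^k/\sqrt d$, where the \emph{seeds} $g^j\sim\mathsf N(0,I_d)$ are
independent of each other and of $F$. In each of at most $k$ steps it appends either
a linear combination of one list with coefficients in $[-k,k]$, or one of
\[
\frac{F(x)}{\sqrt d},\qquad\frac{DF(x)v}{\sqrt d},\qquad\frac{DF(x)^{\sT}h}{\sqrt d},
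\qquad\frac1{\sqrt d}\sum_{i=1}^nh_i\nabla^2F_i(x)v,
\]
with $x,v,h$ taken from the lists. All choices may depend arbitrarily on $F$ and the
seeds. The method returns a unit vector from the first list, or declares failure.
\end{definition}

Gradient descent with step size $O(1/d)$ and $O(1)$ iterations is an example. We will
see that the algorithm of \cite{MS23} is another.

\begin{theorem}\label{thm:univ}
For every $\alpha>0$ there is a number $u_{\spn}(\alpha,\xi)$, the same for the IC and
AoR models, such that the following hold for every $\eps>0$.
\begin{enumerate}
\item[(a)] Some span method, which evaluates only $F(x)$ and $DF(x)^{\sT}h$, returns
whp a point with $H(x)/n\le u_{\spn}+\eps$.
\item[(b)] For every span method, the probability of returning a point with
$H(x)/n\le u_{\spn}-\eps$ tends to zero.
\item[(c)] If $\alpha<1$, then $u_{\spn}(\alpha,\xi)=u_{\alg}(\alpha,\xi)$.
\end{enumerate}
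\end{theorem}

\subsection{The Gaussian inputs}\label{sec:inputs}

Part (c) rests on the following two results, which concern the GE model with
$\alpha\in(0,1)$.

\paragraph{Achievability} (\cite[Theorem 1]{MS23}, with the algorithm in the form
analyzed in Sections 7.1 and 8 of that paper). For every $\eps>0$, the following
procedure, with suitable constants $\gamma,L,\delta,j,C_*$, returns whp a point with
$H/n\le u_{\alg}+\eps$. The first phase starts from zero and makes $L$ steps of
\[
h^{t+1}=\frac{F(y^t)}{\sqrt n}-b_th^{t-1},\qquad
y^{t+1}=\frac{\gamma}{\sqrt d}DF(y^t)^{\sT}h^t-b_t'y^{t-1},
\]
where $b_t,b_t'$ are fixed polynomials in the inner products of the iterates. The norm
of $y^L$ tends to a positive constant. (If $\xi'(0)=0$, this phase is omitted and
$y^L=0$.) The second phase starts at $x=y^L$ and makes moves
$x\mapsto x\pm\sqrt\delta\,v$ until $\|x\|^2$ is within $\delta$ of one, and then
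normalizes. Here $v$ is the unit vector along
\begin{equation}\label{eq:power}
\Big(P\Big(I-\frac{\nabla^2H(x)}{2C_*d}\Big)P\Big)^{j}g ,
\end{equation}
$g$ is a fresh seed, $P$ projects orthogonally to $y^L$ and $x$, and whp
$\|\nabla^2H\|_{\op}\le C_*d$ on $\Ball^d(1)$.

\paragraph{Lipschitz hardness} (\cite[Theorems 1 and 2]{MS26}). Let
$n=\lceil\alpha d\rceil$ and fix $M$. If a map from the coefficients $G$ to $\Sp$ is
$(M/\sqrt d)$-Lipschitz in the Euclidean norms, then for every $\eps>0$ its value
satisfies $H/n\ge u_{\alg}-\eps$ whp.

\section{Analysis of span methods}\label{sec:span}

\subsection{Moment estimates for tree vectors}

Define the \emph{tree vectors} recursively. The vectors $T^{(0)}/\sqrt d\in\R^n$ and
$g^j/\sqrt d\in\R^d$ are tree vectors. If $\ell\ge1$ and $v_1,\dots,v_\ell\in\R^d$,
$h\in\R^n$ are tree vectors, then so are
\[
\frac1{\sqrt d}\,T^{(\ell)}[v_1,\dots,v_\ell]\in\R^n,\qquad
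\frac1{\sqrt d}\,T^{(\ell)}[v_1,\dots,v_{\ell-1},\,\cdot\,]^{\sT}h\in\R^d .
\]
The formula defining a tree vector is held fixed as $d\to\infty$. In the AoR model
we allow $\ell>p$.

\begin{lemma}\label{lem:tree}
\textup{(i)} The inner product of two tree vectors in the same space converges in
probability to a constant. This constant depends only on the two formulas and on
$\alpha$, and not on the model.

\noindent\textup{(ii)} Every tree vector $h\in\R^n$ satisfies
$\max_i\E(\sqrt d\,h_i)^8=O(1)$.
\end{lemma}

\begin{proof}
Writing out the contractions, the inner product takes the form
\[
\Theta=d^{-|V|/2}\sum_{\mathcal L}\prod_{u\in V}W_u(\mathcal L),
\]
where $V$ is the vertex set of a finite tree. A leaf $u$ carries a seed or $T^{(0)}$,
and we put $\ell(u)=0$. Any other vertex carries a tensor $T^{(\ell(u))}$ and has
degree $\ell(u)+1$. The labeling $\mathcal L$ assigns to each edge a row index in
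$[n]$ or a column index in $[d]$, according to its type, and $W_u(\mathcal L)$ is the
corresponding entry. We regard row and column indices as distinct objects.

\emph{Cumulants.} For $B\subseteq V$, let $\cum_B$ be the joint cumulant of
$(W_u(\mathcal L))_{u\in B}$, and let $N_B$ be the number of distinct indices on edges
incident to $B$. We claim that $\cum_B=O(1)$, and that $\cum_B=0$ unless
\begin{equation}\label{eq:block}
N_B\le1+\frac12\sum_{u\in B}\ell(u).
\end{equation}
If $B$ contains a leaf, independence forces all the $W_u$, $u\in B$, to be the same
entry of the same vector, so $N_B=1$. Suppose $B$ contains no leaf. The entries are
centered and different rows are independent. Hence $\cum_B\ne0$ requires $|B|\ge2$
and a single row index.

In the IC model, all vertices of $B$ must moreover have the same $\ell$ and the same
multiset of column indices. Thus $N_B\le1+\ell$. This gives \eqref{eq:block}, with
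slack at least $1/2$ when $|B|\ge3$.

In the AoR model, the entries of \eqref{eq:AoR} are sums of Wick products,
\[
T^{(\ell)}_{i,j_1\dots j_\ell}=\frac1{\sqrt{m\,\ell!}}\sum_{k=1}^m
:\!a_{ik,j_1}\cdots a_{ik,j_\ell}\!:\ .
\]
So $\cum_B$ is $m^{1-|B|/2}$ times a bounded cumulant of Wick products of one Gaussian
vector. If some column index occurs exactly once among these products, flipping the
sign of that coordinate shows that the cumulant is zero. This gives
\eqref{eq:block}. In addition, $\cum_B=O(m^{-1/2})$ when $|B|\ge3$.

In both models, entries of different degrees are uncorrelated. Two entries of degree
$\ell$ in the same row, with column tuples $\mathbf j,\mathbf j'$, have covariance
$\frac1{\ell!}\sum_{\pi\in S_\ell}\mathbf 1\{\mathbf j'=\mathbf j\circ\pi\}$. Thus
blocks of one or two non-leaves have the same cumulants as in the GE model.

\emph{Counting.} Consider a forest of $f$ such trees, again with vertex set $V$.
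Summing degrees gives $\sum_u\ell(u)=|V|-2f$. Expand
$\E\prod_uW_u(\mathcal L)=\sum_{\mathcal P}\prod_{B\in\mathcal P}\cum_B$ over the
partitions $\mathcal P$ of $V$. For a nonzero term, form the bipartite graph joining
each block to the indices incident to it. It has $\sum_BN_B$ edges. Each tree maps
into a single component, so the graph has $f'\le f$ components. The number of vertices
of a graph is at most the number of edges plus the number of components. Therefore
\begin{equation}\label{eq:count}
\#\{\text{distinct indices in }\mathcal L\}\le f'+\sum_{B\in\mathcal P}(N_B-1)
\le\frac{|V|}2-(f-f').
\end{equation}
There are $O(d^s)$ labelings with at most $s$ distinct indices. In the expansion of
$\operatorname{Var}\Theta$ we have $f=2$, and only partitions with a block meeting
both trees remain. These have $f'=1$, so $\operatorname{Var}\Theta=O(1/d)$.

Let $\Theta^{\mathrm G}$ be the inner product in an independent GE model, with constant
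term $G^{(0)}$. Let $\Theta^\circ$ be obtained from $\Theta^{\mathrm G}$ by replacing
$G^{(0)}$ with the original $T^{(0)}$. The variance bound applies to both. The
expansions of $\E\Theta$ and $\E\Theta^\circ$ differ only in partitions having a block
of three or more non-leaves. By \eqref{eq:count} with $f=1$, these contribute
$O(d^{-1/2})$ in the IC model and $O(m^{-1/2})$ in the AoR model.

Next, $d^{|V|/2}\E\Theta^{\mathrm G}$ is a polynomial in $(n,d)$, because Gaussian
cumulants depend only on which indices coincide. Its degree is at most $|V|/2$, so
$\Theta^{\mathrm G}$ converges in probability to a constant $\mu$. By rotational
invariance in $\R^n$, $\Theta^\circ$ has the law of
$(\|T^{(0)}\|/\|G^{(0)}\|)^e\,\Theta^{\mathrm G}$, where $e$ is the number of leaves
carrying $T^{(0)}$. The ratio of norms tends to one. Hence $\Theta^\circ\to\mu$ in
probability, and the variance bounds give $\E\Theta^\circ\to\mu$ and then
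$\Theta\to\mu$. This proves (i).

For (ii), $(\sqrt d\,h_i)^8$ is a sum of the same kind over eight trees, with prefactor
$d^{4-|V|/2}$. Each tree has one extra dangling edge with the fixed label $i$. Now
$\sum_u\ell(u)=|V|-8$, and the bipartite graph is connected through $i$. By the first
inequality in \eqref{eq:count} and by \eqref{eq:block}, there are at most $|V|/2-4$
indices other than $i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}}

Take finitely many tree vectors $v_1,\dots,v_N\in\R^d$ that involve only degrees
$\ell$ with $\phi_\ell\ne0$, and put $x(\beta)=\sum_s\beta_sv_s$. Both $\|x(\beta)\|^2$
and $H(x(\beta))/d$ are polynomials in $\beta$. Their coefficients are fixed linear
combinations of inner products of tree vectors. By Lemma \ref{lem:tree},
\begin{equation}\label{eq:limit}
\|x(\beta)\|^2\to\mathsf q(\beta),\qquad H(x(\beta))/n\to\mathsf u(\beta)
\end{equation}
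in probability, uniformly on compact sets. The polynomials $\mathsf q,\mathsf u$ are
deterministic and do not depend on the model. Define
\[
u_{\spn}=\inf\{\mathsf u(\beta):\ \mathsf q(\beta)=1\},
\]
where the infimum is also over the finite family. By the sign symmetry of Gaussian
tensors, this depends on $(\phi_\ell)$ only through $\xi$.

\emph{Part (a).} Fix $\beta$ with $\mathsf q(\beta)=1$ and
$\mathsf u(\beta)<u_{\spn}+\eps$, and return
\begin{equation}\label{eq:output}
x(\beta)/\|x(\beta)\| .
\end{equation}
By \eqref{eq:limit}, its energy per equation tends to $\mathsf u(\beta)$. Interpolation
in $t$ extracts the homogeneous parts of $F(tx)$ and $DF(tx)^{\sT}h$, and polarization
recovers the multilinear maps. Hence \eqref{eq:output} is computed whp by a span method
of the required kind.

\emph{Part (b).} By multilinearity and induction on the steps, every vector that a
given span method can produce is a combination of a fixed finite family of tree
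vectors, with coefficients bounded by a constant. So its output is $x(\hat\beta)$ with
$\hat\beta$ in a fixed cube. By compactness there is $\delta>0$ such that, on this
cube, $|\mathsf q(\beta)-1|\le\delta$ implies $\mathsf u(\beta)\ge u_{\spn}-\eps/2$. The
claim follows from \eqref{eq:limit}.

\emph{Part (c).} We work in the GE model. As in any IC model, a net argument gives whp
\begin{equation}\label{eq:opnorm}
\max_{\ell\le p}\|G^{(\ell)}\|_{\op}\le C\sqrt d .
\end{equation}
We check that the algorithm of Section \ref{sec:inputs} agrees whp with a span method.
By \eqref{eq:opnorm}, the coefficients of its first phase are bounded. Multiplication
by $\nabla^2H/d$ takes a bounded number of allowed steps, since
$\nabla^2H=DF^{\sT}DF+\sum_iF_i\nabla^2F_i$. The vectors $y^L$ and $x-y^L$ are
orthogonal, and each is either zero or bounded below in norm. So $P$ is applied with
bounded coefficients. Finally, each factor in \eqref{eq:power} dominates $P/2$, and
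$\|Pg\|/\sqrt d\to1$. So the normalizing coefficients are bounded as well. Part (b)
now gives $u_{\spn}\le u_{\alg}$.

Conversely, take $n=\lceil\alpha d\rceil$ and fix $\beta$ with $\mathsf q(\beta)=1$. For
seeds of norm at most $2\sqrt d$, the map $G\mapsto x(\beta)$ is $(C/\sqrt d)$-Lipschitz
on the closed convex set \eqref{eq:opnorm}. Extend it by nearest-point projection onto
that set. Then replace the last coordinate of the output $x$ by
$(1-\|(x_1,\dots,x_{d-1})\|)_+$ and normalize. The vector being normalized has norm at
least $1/\sqrt2$, so we obtain a $(C/\sqrt d)$-Lipschitz map into $\Sp$.

The law of $x(\beta)$ is rotationally invariant, so its last coordinate is $o_P(1)$.
These changes therefore move it by $o_P(1)$, and the energy per equation still tends
to $\mathsf u(\beta)$. By Fubini's theorem this remains true for some deterministic
choice of the seeds. Lipschitz hardness gives $\mathsf u(\beta)\ge u_{\alg}$. \qed

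\section{Analysis of Newton's method: Proof of Theorem \ref{thm:exact} for the IC model}
\label{sec:IC}

The following setup is used for both models. Fix $\alpha_1$ with
$\alpha<\alpha_1<\alpha_{\alg}$, so that $\alpha_1<1$. Let
$d_1=\lfloor d\alpha/\alpha_1\rfloor$ and $d_2=d-d_1$. Split $\R^d=E_1\oplus E_2$ into
the first $d_1$ and the last $d_2$ coordinates. Let $\cF_1$ be generated by the seeds
and the data that define $F|_{E_1}$. In the AoR model these data are the first $d_1$
coordinates of the $a_{ik}$.

The restriction $F|_{E_1}$ is a model of the same type with ratio $\alpha_1$, and
$u_{\alg}(\alpha_1,\xi)=0$. For any $\eps>0$, Theorem \ref{thm:univ} therefore provides
an $\cF_1$-measurable vector
\begin{equation}\label{eq:start}
x^0=\frac{x(\beta)}{\|x(\beta)\|}\in E_1,\qquad\|x(\beta)\|=1+o_P(1),\qquad
\|F(x^0)\|\le\eps\sqrt d\ \text{ whp},
\end{equation}
with $\beta$ deterministic. The plan is to invert the Jacobian with a bound that does
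not depend on $\eps$. The variables in $E_1$ handle all but a small fraction of the
directions in $\R^n$. The unused variables in $E_2$ handle the rest.

\subsection{A criterion for approximate zeros}

The next lemma is a routine Newton--Kantorovich estimate.

\begin{lemma}\label{lem:newton}
Suppose $\|DF\|_{\op},\|D^2F\|_{\op}\le L$ on $\Ball^d(1)$. If $x\in\Sp$ satisfies
$\sigma(x)\ge2s>0$ and $\|F(x)\|\le s^3/(4L^2)$, then $x$ is an approximate zero.
\end{lemma}
\begin{proof}
Let $y^t$ be the Newton iterates from $y^0=x$. Put $r_t=\|F(y^t)\|$ and
$\rho=Lr_0/s^2\le s/(4L)\le1/8$. As long as $\sigma(y^t)\ge s$, the step $v$ has
$\|v\|\le r_t/s$. Also $\|y^{t+1}-y^t\|\le\|v\|$ and $\|y^{t+1}-y^t-v\|\le\|v\|^2/2$.
Taylor's formula gives $r_{t+1}\le L\|v\|^2\le Lr_t^2/s^2$, whence
$r_t\le r_0\rho^{2^t-1}$.

The total displacement is at most $2r_0/s$, and $\sigma$ is $3L$-Lipschitz on the
sphere. So $\sigma$ decreases by at most $6\rho s<s$, and the estimates hold for all
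$t$. The iterates converge to a zero $z$, and $r_0\le L\|x-z\|$. For $t\ge1$,
\[
\|y^t-z\|\le\frac{2r_0}{s}\rho^{2^t-1}\le\frac{2L}{s}\rho^{2^t-1}\|x-z\|
\le2^{1-2^t}\|x-z\|.\qedhere
\]
\end{proof}

In both models $\E\|T^{(\ell)}\|_F^2\le nd^\ell$. Hence we always have the crude bound
\begin{equation}\label{eq:crude}
\|DF\|_{\op},\ \|D^2F\|_{\op}\le d^{p+1}\quad\text{on }\Ball^d(1),\text{ whp}.
\end{equation}

\subsection{Random matrix estimates}

We use the following inequality \cite[Theorem 2.1]{RV13}. If $\zeta$ has independent
centered entries of variance one and bounded sub-Gaussian norm, then for any fixed
matrix $M$,
\begin{equation}\label{eq:RV}
\P\big(\big|\|M\zeta\|-\|M\|_F\big|>t\big)\le2\exp(-ct^2/\|M\|_{\op}^2).
\end{equation}

For a unit vector $x\in E_1$, let $P_x$ be the projection onto $E_1\cap x^\perp$, and
put $J(x)=DF(x)P_x$. In the AoR model, let $A_i\in\R^{m\times d}$ have rows $a_{ik}$,
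and let $w_i(x)=\phi'(A_ix)/\sqrt m$, with $\phi'$ applied entrywise. Then
\begin{equation}\label{eq:tangent}
(DF(x)v)_i=\langle w_i(x),A_iv\rangle\qquad\text{for }v\perp x .
\end{equation}
We call $x$ \emph{admissible} if $\xi'(1)/2\le\|w_i(x)\|^2\le2\xi'(1)$ for all $i$. In
the IC model every unit vector of $E_1$ is admissible by convention.

\begin{lemma}\label{lem:bulk}
In both models, for every $\kappa>0$ there is $s>0$ such that the following holds whp.
For all admissible $x$, at most $\kappa d$ of the $n$ singular values of $J(x)$ are
smaller than $s\sqrt d$.
\end{lemma}
\begin{proof}
First fix $x$. In the IC model the rows of $J(x)$ are independent linear images of the
coefficients, with covariance $\xi'(1)P_x$. In the AoR model, condition on
$(A_ix)_{i\le n}$ and suppose that $\xi'(1)/4\le\|w_i(x)\|^2\le4\xi'(1)$ for all $i$. By
\eqref{eq:tangent}, the rows are then independent with laws
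$\mathsf N(0,\|w_i(x)\|^2P_x)$.

Call a row deficient if its norm exceeds $\sqrt d/c_0$, or if its distance to the span
of the earlier rows is less than $c_0\sqrt d$. That span has codimension at least
$d_1-n\ge cd$ in the range of $P_x$. For small $c_0$, \eqref{eq:RV} shows that each row
is deficient with conditional probability at most $e^{-cd}$. Thus, except with
probability $2^ne^{-c\kappa d^2}$, at most $\kappa d/2$ rows are deficient.

Delete these rows to obtain a matrix $J'$, and let $\eta_j$ be the eigenvalues of
$J'J'^{\sT}/d$. The determinant of a Gram matrix is the product of the successive
squared distances. Hence $\prod_j\eta_j\ge c_0^{2n}$, while $\sum_j\eta_j\le n/c_0^2$.
It follows that $\sum_j(\eta_j-\log\eta_j)\le Cn$. All terms of this sum are positive,
so for small $s$ at most $\kappa d/2$ of the $\eta_j$ are below $4s^2$. Restoring rows
does not decrease singular values. So at most $\kappa d$ singular values of $J(x)$ are
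below $2s\sqrt d$.

Take a union bound over a $d^{-p-3}$-net of the unit sphere of $E_1$, which has
$e^{O(d\log d)}$ points. By \eqref{eq:crude}, $J$ is whp $3d^{p+1}$-Lipschitz. The
Lipschitz constant of $\|w_i(\cdot)\|^2$ is at most
$Cm^{-1}\sum_k(1+\|a_{ik}\|)^{2p}$. By Markov's inequality, this is whp at most
$d^{p+2}$ for all $i$. Hence the net point nearest to an admissible $x$ satisfies the
weaker bounds on $\|w_i\|$ assumed above, and Weyl's inequality completes the proof.
\end{proof}

\subsection{Near-solutions in a subspace are approximate zeros}

\begin{proposition}\label{prop:IC}
In the IC model there is $\eps_0>0$ with the following property. If $x\in E_1$ is an
$\cF_1$-measurable unit vector with $\|F(x)\|\le\eps_0\sqrt d$ whp, then whp $x$ is an
approximate zero of the full system.
\end{proposition}
\begin{proof}
By \eqref{eq:opnorm}, whp $\|DF\|_{\op},\|D^2F\|_{\op}\le L_0\sqrt d$ on $\Ball^d(1)$ for
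a constant $L_0$. By Lemma \ref{lem:newton}, it suffices to prove that
$\sigma(x)\ge c\sqrt d$ whp, with $c$ independent of the choice of $x$.

Let $J_2$ consist of the last $d_2$ columns of $DF(x)$. It is linear in the
coefficients that have exactly one column index larger than $d_1$, and these are
independent of $\cF_1$. Given $\cF_1$ and a unit vector $\lambda\in\R^n$, the vector
$J_2^{\sT}\lambda$ has covariance $\xi'(1)I_{d_2}$. By \eqref{eq:RV}, there is
$c_1\in(0,L_0)$ such that $\|J_2^{\sT}\lambda\|\ge2c_1\sqrt d$ with conditional
probability at least $1-2e^{-cd}$.

Choose $\kappa$ so small that $(3L_0/c_1)^{\kappa d}e^{-cd}\to0$, and take $s$ from Lemma
\ref{lem:bulk}. Let $\Lambda$ be spanned by the left singular vectors of $J(x)$ with
singular value below $s\sqrt d$. This space is $\cF_1$-measurable and whp has dimension
at most $\kappa d$. A union bound over a $(c_1/L_0)$-net of its unit sphere shows that
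whp $\|J_2^{\sT}\lambda\|\ge c_1\sqrt d\,\|\lambda\|$ for all $\lambda\in\Lambda$.

Write an arbitrary unit vector as $\lambda=\lambda'+\lambda''$, with
$\lambda'\in\Lambda$ and $\lambda''\perp\Lambda$. If $\|\lambda''\|\ge c_1/(4L_0)$, then
$\|J(x)^{\sT}\lambda\|\ge sc_1\sqrt d/(4L_0)$. Otherwise $\|\lambda'\|\ge1/2$, and
$\|J_2^{\sT}\lambda\|\ge c_1\sqrt d/4$. The claim follows, since
$\sigma(x)^2=\min_{\|\lambda\|=1}(\|J(x)^{\sT}\lambda\|^2+\|J_2^{\sT}\lambda\|^2)$.
\end{proof}

Theorem \ref{thm:exact} for the IC model follows by returning the vector
\eqref{eq:start} with $\eps=\eps_0$. \qed

\begin{remark}
For Gaussian equations, this argument used that $\xi$ is a polynomial only through the
$O(\sqrt d)$ bounds on $DF$ and $D^2F$. These hold whenever $\xi(1+\delta)<\infty$ for
some $\delta>0$ \cite[Appendix B]{MS23}. So for every $\xi$ allowed in \cite{MS23} and
every $\alpha<\alpha_{\alg}(\xi)$, their algorithm, run on $E_1$ with sufficient
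constant accuracy, returns an approximate zero whp.
\end{remark}

\section{Analysis of the ridge model: Completing the proof of Theorem \ref{thm:exact}}
\label{sec:AoR}

The preceding proof breaks down in two places when $m$ grows slowly. First,
\eqref{eq:opnorm} fails for $p\ge2$: at $x=a_{11}/\|a_{11}\|$, a single ridge contributes
order $d^{p/2}/\sqrt m$ to $F_1$. Second, for a few $i$ the vector $A_ix^0$ may look
nothing like a Gaussian sample, and $w_i(x^0)$ may be small. We deal with the first
problem by changing norms, and with the second by repairing those equations.

For $z\in\R^m$, let $|z|_r=(m^{-1}\sum_k|z_k|^r)^{1/r}$. For $S\subseteq[n]$, $x\in\R^d$
and $y\in\R^n$, define
\[
\|x\|_S=\|x\|\vee\max_{i\in S}|A_ix|_{2p},\qquad\|x\|_X=\|x\|_{[n]},\qquad
\|y\|_Y=\frac{\|y\|}{\sqrt d}\vee\frac{\|y\|_\infty}{\sqrt m}.
\]
We write $y_S$ for $y$ with the entries outside $S$ set to zero. In this section the
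constants $c,C$ do not depend on the accuracy $\eps$ in \eqref{eq:start}. Terms written
$O(\cdot)$ or $o_P(\cdot)$ may depend on it.

\subsection{Three Gaussian estimates}

The following lemmas are proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:flat}
There is $C_0\ge2$ such that the following holds for $N\in\{d,d_1,d_2\}$. Let
$B=(B_i)_{i\le n}$ be independent standard Gaussian $m\times N$ matrices, and let
\[
K(B)=\big\{x\in\Ball^N(2):\ \max_i|B_ix|_{2p}\le C_0\big\}.
\]
Then $K(B)$ has $\mathsf N(0,I_N/N)$-measure $e^{-o_P(d)}$.
\end{lemma}

\begin{lemma}\label{lem:multi}
Whp, for all $S\subseteq[n]$, $1\le\ell\le p$ and $x_1,\dots,x_\ell\in\R^d$,
\[
\big\|T^{(\ell)}[x_1,\dots,x_\ell]_S\big\|_Y\le C\,\|x_1\|_S\cdots\|x_\ell\|_S .
\]
\end{lemma}

\begin{lemma}\label{lem:gordon}
Let $K\subseteq\Ball^N(2)$ and $\cC\subseteq\R^{N'}$ be compact, convex and symmetric.
Let $Z\in\R^{N'\times N}$, $h\in\R^N$ and $g\in\R^{N'}$ be independent and standard
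Gaussian. For every $\rho>0$,
\[
\P\big(ZK+\cC\not\supseteq\Ball^{N'}(\rho)\big)\le
2\,\P\Big(\max_{x\in K}\langle h,x\rangle-\dist(2g,\cC)\le\rho\Big).
\]
\end{lemma}

We also recall that, by Gaussian concentration for the distance function, a standard
Gaussian vector $g$ and a closed set $\cK$ satisfy
\begin{equation}\label{eq:dist}
\E\dist(g,\cK)\le\sqrt{2\log(1/\P(g\in\cK))}.
\end{equation}

\subsection{Repairing the atypical equations}

Set $r=2p^2$, and let $g_0$ denote a standard normal variable.

\begin{proposition}\label{prop:repair}
From $x^0$ one can compute, by solving one convex program, an $\cF_1$-measurable unit
vector $\bar x\in E_1$ such that $\|F(\bar x)\|_Y\le2\eps$ whp and, for every fixed
polynomial $f$ of degree at most $r$,
\begin{equation}\label{eq:typical}
\max_{i\le n}\Big|\frac1m\sum_{k=1}^mf(\langle a_{ik},\bar x\rangle)-\E f(g_0)\Big|=o_P(1).
\end{equation}
\end{proposition}

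\begin{proof}
\emph{The atypical equations are few.} Define
\[
U_i=\max_{1\le\ell\le r}\big|T_i^{(\ell)}[x(\beta),\dots,x(\beta)]\big|,\qquad
S=\{i:\ U_i\le m^{1/4}\},\qquad z_i=A_ix^0 .
\]
Lemma \ref{lem:tree}(ii) gives $\E U_i^8=O(1)$. We work on the event
$1/2\le\|x(\beta)\|\le2$. By \eqref{eq:AoR}, for $i\in S$ the empirical means of
$\he_1,\dots,\he_r$ over the entries of $z_i$ are at most $Cm^{-1/4}$ in absolute value.
So the first $r$ empirical moments of $z_i$ converge to those of $g_0$, uniformly over
$i\in S$. In particular $|z_i|_r\le C$ for $i\in S$.

For $i\notin S$, the case $\ell=2$ gives $\|z_i\|^2\le m+C\sqrt m\,U_i\le CU_i^4$. Since
$m<U_i^4\le U_i^8/m$ for such $i$,
\begin{equation}\label{eq:few}
\sum_{i\notin S}\big(m+\|z_i\|^2\big)\le\frac Cm\sum_{i=1}^nU_i^8=o_P(d).
\end{equation}
In particular $S$ is whp nonempty. Pick $i_0\in S$, and put $z_i^*=z_i$ for $i\in S$ and
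$z_i^*=z_{i_0}$ otherwise. By \eqref{eq:few}, the vector $t=(z_i^*-z_i)_{i\le n}$ has
$\|t\|=o_P(\sqrt d)$.

\emph{They can be moved to typical values.} We claim that whp, simultaneously for all
$t\in(\R^m)^n$,
\begin{equation}\label{eq:quotient}
\min_{\Delta\in E_1}\Big(\|\Delta\|\vee\max_i|A_i\Delta-t_i|_r\Big)\le C\|t\|/\sqrt d .
\end{equation}
Apply Lemma \ref{lem:gordon} to the $nm\times d_1$ matrix formed by the first $d_1$
columns of the $A_i$. Take $K=\Ball^{d_1}(1)$ and $\cC=\{z:\max_i|z_i|_r\le C_1\}$, where
$C_1=3(\E g_0^r)^{1/r}$. For a standard Gaussian $g_i\in\R^m$, the sixth moment bound
for an i.i.d.\ average gives $\P(2|g_i|_r>C_1)\le Cm^{-3}$. By Cauchy--Schwarz,
\[
\E\dist(2g,\cC)^2\le4n\,\E\big[\|g_1\|^2\,\mathbf 1\{2|g_1|_r>C_1\}\big]
\le Cnm^{-1/2}=o(d).
\]
On the other hand, $\max_{x\in K}\langle h,x\rangle=(1+o_P(1))\sqrt{d_1}$. The inclusion
of the lemma therefore holds whp with $\rho=\sqrt{d_1}/2$. Rescaling gives
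\eqref{eq:quotient}.

Let $\Delta$ attain the minimum in \eqref{eq:quotient} for our $t$, up to an additive
error $1/d$. Put $\bar x=(x^0+\Delta)/\|x^0+\Delta\|$. Then $\|\bar x-x^0\|=o_P(1)$ and
$\max_i|A_i\bar x-z_i^*|_r=o_P(1)$. H\"older's inequality now gives \eqref{eq:typical}.

\emph{The residual stays small.} Taking $f=\phi-\phi_0$ in \eqref{eq:typical} gives
$\|F(\bar x)\|_\infty=o_P(\sqrt m)$. Together with \eqref{eq:few}, this shows that
$\|F(\bar x)_{S^c}\|=o_P(\sqrt d)$. Moreover, $\|x^0\|_S\le C$ and
$\|\bar x-x^0\|_S=o_P(1)$. By Lemma \ref{lem:multi} and telescoping,
$\|(F(\bar x)-F(x^0))_S\|=o_P(\sqrt d)$. Combining these bounds with \eqref{eq:start}
gives $\|F(\bar x)\|_Y\le\eps+o_P(1)$.
\end{proof}

Write $w_i=w_i(\bar x)$ and $e_i=w_i/\|w_i\|$. Apply \eqref{eq:typical} to $t^{2p}$,
$\phi'(t)^2$ and $\phi'(t)^{2p}$, and note that $\E\phi'(g_0)^2=\xi'(1)$. We find that whp
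\begin{equation}\label{eq:good}
\bar x\text{ is admissible},\qquad\|\bar x\|_X\le C,\qquad\max_i|e_i|_{2p}\le C/\sqrt m .
\end{equation}

\subsection{Inverting the Jacobian}

\begin{proposition}\label{prop:inverse}
Whp, for every $y\in\R^n$ there is $v\perp\bar x$ with $DF(\bar x)v=y$ and
$\|v\|_X\le C\|y\|_Y$.
\end{proposition}

\begin{proof}
We work on the event \eqref{eq:good}. Write $A_i=(A_i^{(1)},A_i^{(2)})$ according to
$E_1\oplus E_2$. Let $Z\in\R^{n\times d_2}$ have rows $e_i^{\sT}A_i^{(2)}$. With
auxiliary independent vectors $\tilde g_i\sim\mathsf N(0,I_{d_2})$, put
\[
\tilde A_i=(I-e_ie_i^{\sT})A_i^{(2)}+e_i\tilde g_i^{\sT}.
\]
Given $\cF_1$, the matrices $Z,\tilde A_1,\dots,\tilde A_n$ are independent and standard
Gaussian. Let $\Omega=\operatorname{diag}(\|w_i\|)$ and $\bar J=\Omega^{-1}J(\bar x)$. By
\eqref{eq:tangent}, for $v_1\in E_1\cap\bar x^\perp$ and $v_2\in E_2$,
\begin{equation}\label{eq:split}
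DF(\bar x)(v_1+v_2)=\Omega\,(\bar Jv_1+Zv_2).
\end{equation}

\emph{The first block.} Fix $\kappa>0$ with $2\sqrt{\kappa d}\le\sqrt{d_2}/4$ for large
$d$. By Lemma \ref{lem:bulk}, there is $s>0$ such that whp at most $\kappa d$ singular
values of $\bar J$ are below $s\sqrt d$. Let $\Pi$ project onto the span of the remaining
left singular vectors, and let $R=\bar J^{\dagger}\Pi$, where $\dagger$ denotes the
pseudoinverse. Then $\bar JR=\Pi$, $\|R\|_{\op}\le1/(s\sqrt d)$, and $R$ takes values in
$E_1\cap\bar x^\perp$. Define
\[
\cK=\{y\in\R^n:\ sRy\in K(A^{(1)})\},\qquad\cC=2\Pi\cK .
\]
The set $\cC$ is compact, convex, symmetric and $\cF_1$-measurable. Each of its elements
equals $\bar Jv_1$ for some $v_1\in E_1\cap\bar x^\perp$ with $\|v_1\|_X\le2C_0/s$.

Let $g\in\R^n$ be an independent standard Gaussian vector. The covariance of $sRg$ is
dominated by $I_{d_1}/d_1$. By Anderson's inequality \cite{And55}, decreasing the
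covariance of a centered Gaussian does not decrease the measure of a symmetric convex
set. Lemma \ref{lem:flat} therefore gives $\P(g\in\cK\mid\cF_1)=e^{-o_P(d)}$. By
\eqref{eq:dist},
\[
\dist(2g,\cC)\le2\|(I-\Pi)g\|+2\dist(g,\cK)\le\sqrt{d_2}/4+o_P(\sqrt d).
\]

\emph{The second block.} Let $h\in\R^{d_2}$ be standard Gaussian. By Lemma
\ref{lem:flat} and \eqref{eq:dist}, $h/\sqrt{d_2}$ is within distance $o_P(1)$ of
$K(\tilde A)$. Hence $\max_{x\in K(\tilde A)}\langle h,x\rangle\ge(1-o_P(1))\sqrt{d_2}$.
Applying Lemma \ref{lem:gordon} conditionally on $\cF_1$ and $\tilde A$, we get whp
\[
Z\,K(\tilde A)+\cC\supseteq\Ball^n(\sqrt{d_2}/2).
\]
Now let $\|y\|_Y\le1$, so that $\|\Omega^{-1}y\|\le C\sqrt d$. The inclusion provides
$v_1\in E_1\cap\bar x^\perp$ and $v_2\in E_2$ with
\begin{equation}\label{eq:solve}
\bar Jv_1+Zv_2=\Omega^{-1}y,\qquad
\|v_1\|_X\vee\|v_2\|\vee\max_i|\tilde A_iv_2|_{2p}\le C .
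\end{equation}

\emph{Returning from $\tilde A_i$ to $A_i$.} The missing component of $A_iv_2$ is
controlled by the equation itself. Indeed, $|y_i|\le\sqrt m$ and
$|(\bar Jv_1)_i|=|\langle e_i,A_iv_1\rangle|\le\sqrt m\,|A_iv_1|_{2p}\le C\sqrt m$. So
\eqref{eq:solve} forces $|(Zv_2)_i|\le C\sqrt m$. Likewise
$|\langle e_i,\tilde A_iv_2\rangle|\le C\sqrt m$. Since
\[
A_iv_2=\tilde A_iv_2+\big((Zv_2)_i-\langle e_i,\tilde A_iv_2\rangle\big)e_i
\]
and $|e_i|_{2p}\le C/\sqrt m$, we get $\|v_2\|_X\le C$. By \eqref{eq:split},
$v=v_1+v_2$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact} for the AoR model}

Treat the spherical constraint as one more equation. Let $\Phi(x)=(F(x),\|x\|^2-1)$, and
give $\R^n\times\R$ the norm $\|(y,b)\|_*=\|y\|_Y\vee|b|$. There is a constant $M\ge1$,
independent of $\eps$, such that whp:
\begin{enumerate}
\item[(1)] If $\|x-\bar x\|_X\le1$, then
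$\|(D\Phi(x)-D\Phi(\bar x))v\|_*\le M\|x-\bar x\|_X\|v\|_X$ for all $v$.
\item[(2)] Every $(y,b)$ equals $D\Phi(\bar x)v$ for some $v$ with
$\|v\|_X\le M\|(y,b)\|_*$.
\end{enumerate}
Property (1) follows from Lemma \ref{lem:multi} and \eqref{eq:good}. The same two facts
give $\|DF(\bar x)\bar x\|_Y\le C$. For (2), apply Proposition \ref{prop:inverse} to
$y-bDF(\bar x)\bar x/2$, and add $b\bar x/2$ to the result.

Now choose $\eps=1/(32M^3)$, so that $\|\Phi(\bar x)\|_*\le1/(16M^3)$ whp. Starting from
$\bar x^0=\bar x$, set $\bar x^{t+1}=\bar x^t+v^t$, where $v^t$ is a feasible point that
solves the convex program
\begin{equation}\label{eq:program}
\text{minimize }\|v\|_X\quad\text{subject to}\quad D\Phi(\bar x)v=-\Phi(\bar x^t)
\end{equation}
to within a factor of two. By (2), $\|v^t\|_X\le2M\|\Phi(\bar x^t)\|_*$. As long as the
iterates stay within $X$-distance $1/(4M^2)$ of $\bar x$, property (1) gives
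\[
\|\Phi(\bar x^{t+1})\|_*
=\Big\|\int_0^1\big(D\Phi(\bar x^t+\theta v^t)-D\Phi(\bar x)\big)v^t\,d\theta\Big\|_*
\le\frac{\|v^t\|_X}{4M}\le\frac12\|\Phi(\bar x^t)\|_* .
\]
The steps then have total length at most $4M\|\Phi(\bar x)\|_*\le1/(4M^2)$, so by
induction the iterates do stay in this ball. They converge to a point $z\in\Sp$ with
$F(z)=0$, and $\|\bar x^t-z\|\le2^{-t}$.

By (1), $D\Phi(z)-D\Phi(\bar x)$ has norm at most $1/(4M)$. Correcting the error
repeatedly shows that (2) holds at $z$ with constant $2M$. Take $b=0$, and use
$\|v\|\le\|v\|_X$ and $\|y\|_Y\le\|y\|$. This gives $\sigma(z)\ge1/(2M)$. By
\eqref{eq:crude} and Lemma \ref{lem:newton}, every unit vector within distance
$d^{-3p-4}$ of $z$ is an approximate zero when $d$ is large. The algorithm returns
$\bar x^t/\|\bar x^t\|$ for $t=\lceil C\log d\rceil$, with $C$ large.

It remains to bound the running time. Computing $x^0$ and $S$ takes time polynomial in
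$d$ and $m$. We then solve \eqref{eq:quotient} to additive accuracy $1/d$, and $O(\log d)$
instances of \eqref{eq:program} to within a factor of two. The objectives are explicit
convex functions that dominate the Euclidean norm, and whp their Lipschitz constants
are polynomial in $d$. The ellipsoid method therefore solves each program in polynomial
time. \qed

\section{Conclusion and future directions}\label{sec:concl}

Below $\alpha_{\alg}(\xi)$, random polynomial systems can be solved exactly, and in the
models studied here the threshold depends only on the covariance. Several questions
remain open.
\begin{enumerate}
\item \emph{Hardness.} Outside the Gaussian model, our lower bound covers only span
methods. We do not know whether it extends to all Lipschitz algorithms.
\item \emph{Other activations and algorithms.} The analysis of the AoR model needs a
polynomial $\phi$. It also says nothing about stochastic gradient descent, which appears
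to reach $u_{\alg}$ in the experiments of \cite{MS23}.
\item \emph{First-order rounding.} It would be interesting to replace the convex programs
of Section \ref{sec:AoR} by gradient steps.
\end{enumerate}

\appendix
\section{Proofs of the Gaussian estimates}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:flat}}

Let $\gamma=\mathsf N(0,I_N/N)$ and $\delta_i=\gamma\{x:|B_ix|_{2p}>C_0\}$. Write $b_{ik}$
for the rows of $B_i$. Markov's inequality gives
\[
\delta_i\le C_0^{-2p}\,\E[g_0^{2p}]\,V_i,\qquad
V_i=\frac1m\sum_k\big(\|b_{ik}\|^2/N\big)^p .
\]
By convexity, $\P(V_i>2^p+1)\le\E\big((\|b_{11}\|^2/N)^p-2^p\big)_+\le Ce^{-cN}$. So for
$C_0$ large, whp $\delta_i\le1/2$ for all $i$.

For an independent $x\sim\gamma$, the vector $B_ix$ is $\|x\|$ times a standard Gaussian
vector in $\R^m$. Since $m,N\to\infty$, the law of large numbers gives $\E\delta_i\to0$.
The Gaussian correlation inequality \cite{Roy14} states that
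$\gamma(K\cap K')\ge\gamma(K)\gamma(K')$ for closed symmetric convex sets. Hence, whp,
\[
-\log\gamma(K(B))\le-\log\gamma(\Ball^N(2))+2\sum_{i=1}^n\delta_i ,
\]
and the right-hand side is $o_P(d)$. \qed

\subsection{Proof of Lemma \ref{lem:multi}}

By polarization it suffices to treat $x_1=\dots=x_\ell=x$ with $\|x\|_S\le1$. Let
$\chi_{ik}(x)=\|x\|^\ell\he_\ell(\langle a_{ik},x\rangle/\|x\|)$. Since
$|\chi_{ik}(x)|\le C(|\langle a_{ik},x\rangle|^\ell+\|x\|^\ell)$, we have
\begin{equation}\label{eq:rowL2}
\frac1m\sum_k\chi_{ik}(x)^2\le C\qquad\text{for }i\in S,\ \|x\|_S\le1 .
\end{equation}
The $\ell_\infty$ part of the claim follows by Cauchy--Schwarz. For the Euclidean part, set
\[
Q_S(\lambda,x)=\sum_{i\in S}\lambda_iT_i^{(\ell)}[x,\dots,x],\qquad
\mathcal D_S=\Ball^n(1)\times\{x:\|x\|_S\le1\}.
\]
We must bound $M_S=\max_{\mathcal D_S}Q_S=\max_{\mathcal D_S}|Q_S|$ by $C\sqrt d$. The body
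$\mathcal D_S$ depends on the data, so we compare volumes instead of using a net.

Fix $(\lambda,x)\in\Ball^n(1)\times\Ball^d(1)$. Then $Q_S$ is the sum of the independent
centered variables $\zeta_{ik}=\lambda_i\chi_{ik}(x)/\sqrt m$, $i\in S$, and
$\sum\E\zeta_{ik}^2\le1$. We use a self-normalized bound as in \cite{BT08}. The inequality
$e^{z-z^2/2}\le1+z+z^2/2$ holds for all real $z$, and gives
\[
\E\exp\Big(\theta\sum\zeta_{ik}-\frac{\theta^2}2\sum\zeta_{ik}^2\Big)\le e^{\theta^2/2}.
\]
By \eqref{eq:rowL2}, $\sum\zeta_{ik}^2\le C$ on the event $\|x\|_S\le1$. Optimizing over
$\theta$, we obtain for every $t>0$
\[
\P\big(Q_S(\lambda,x)\ge t\sqrt d,\ \|x\|_S\le1\big)\le e^{-ct^2d}.
\]
Let $\nu$ be the uniform probability measure on $\Ball^n(1)\times\Ball^d(1)$. By Fubini's
theorem, Markov's inequality and a union bound over the $2^n$ sets $S$, whp
\begin{equation}\label{eq:volume}
\nu\big(\mathcal D_S\cap\{Q_S\ge t\sqrt d\}\big)\le4^ne^{-ct^2d}\qquad\text{for all }S.
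\end{equation}

For a bound in the other direction, note that $Q_S$ is a homogeneous polynomial of degree
$\ell+1$. By polarization, it is $CM_S$-Lipschitz on $\mathcal D_S$ in the norm whose unit
ball is $\mathcal D_S$. Let $\omega$ be a maximizer. For a small constant $\eta=\eta(p)$, we
then have $Q_S\ge M_S/2$ on $(1-\eta)\omega+\eta\mathcal D_S\subseteq\mathcal D_S$. This set
has measure $\eta^{n+d}\nu(\mathcal D_S)$.

Now $\mathcal D_S\supseteq\Ball^n(1)\times C_0^{-1}K(A)$. The density of
$\mathsf N(0,I_d/d)$ is at most $(d/2\pi)^{d/2}$, so by Lemma \ref{lem:flat} the volume of
$K(A)$ is at least $(2\pi/d)^{d/2}e^{-o_P(d)}$. The volume of $\Ball^d(1)$ is at most
$(2\pi e/d)^{d/2}$. Thus whp, for all $S$,
\[
\nu\big(\mathcal D_S\cap\{Q_S\ge M_S/2\}\big)\ge e^{-Cd}.
\]
For a large constant $t$, this is compatible with \eqref{eq:volume} only if
$M_S\le2t\sqrt d$. \qed

\subsection{Proof of Lemma \ref{lem:gordon}}

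Let $\psi(\lambda)=\max_{y\in\cC}\langle\lambda,y\rangle$. By convex separation, the
inclusion fails exactly when
\[
\min_{\|\lambda\|=1}\max_{x\in K}\big\{\langle\lambda,Zx\rangle+\psi(\lambda)\big\}<\rho .
\]
We apply Gordon's min-max inequality \cite{Gor85}, in the form given in \cite{TOH15} for
compact index sets and continuous $\psi$. It states that this event has at most twice the
probability of the event
\[
\min_{\|\lambda\|=1}\max_{x\in K}
\big\{\langle h,x\rangle+\|x\|\langle g,\lambda\rangle+\psi(\lambda)\big\}\le\rho .
\]
Since $\|x\|\le2$ and $\cC$ is symmetric,
$\|x\|\langle g,\lambda\rangle+\psi(\lambda)\ge\psi(\lambda)-|\langle2g,\lambda\rangle|
\ge-\dist(2g,\cC)$. The lemma follows. \qed

\end{document}
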